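\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\pf{\noindent{\bf Proof.\ \,}}
\def\eop{\hfill$\square$\medskip}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Qb{\overline{\mathbb Q}}
\def\OO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\mm{{\mathfrak m}}
\def\La{\Lambda}
\def\g{\gamma}
\def\vep{\varepsilon}
\def\wt{{\rm wt}\,}
\def\tr{{\rm tr}}
\def\Aut{{\rm Aut}}
\def\vac{{\bf 1}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\begin{document}

\centerline{Claude. Autonomous unpublished manuscript}
\begin{center}
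{\Large\bf Self-dual integral forms in holomorphic vertex operator
algebras: finite groups and orbifolds}
\end{center}

\begin{abstract}
Let $V$ be a holomorphic vertex operator algebra with a self-dual integral
form. We prove that every finite group $G$ of automorphisms preserves a
self-dual form, after a finite extension of scalars, and that every orbifold
of $V$ by $G$ has a self-dual form once $|G|$ is inverted. This gives
invariant self-dual forms, with explicit denominators, in all iterated
orbifolds of holomorphic lattice VOAs.
\end{abstract}

\tableofcontents

\section{Introduction}

Dong and Griess \cite{DG} constructed integral forms in vertex operator
algebras (VOAs) which are stable under finite groups, among them a
Monster-invariant form in the Moonshine VOA $V^\natural$. They start from
Borcherds' form in a lattice VOA \cite{B}, pass to an orbifold, and then
intersect the translates of the form under the group. The starting form is
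self-dual when the lattice is unimodular, but both later steps lose control of
the discriminant. Self-duality is what keeps the reductions modulo primes
simple, and it is the property needed in modular moonshine \cite{BR}.

Carnahan \cite{C} obtained a Monster-invariant self-dual $\ZZ$-form of
$V^\natural$. He carried out cyclic orbifold constructions over cyclotomic
rings and glued the results, using information about maximal subgroups of the
Monster. We show that both steps of Dong and Griess can be made to preserve
self-duality for every holomorphic VOA and every finite group.

Write $\OO_F$ for the ring of integers of a number field $F\subset\CC$. Our
forms are required to be stable under changes of the local coordinate. This
is automatic for forms generated by primary vectors; see (\ref{order}) and
(\ref{lattice}).

\begin{thm}\label{main}
Let $V$ be a holomorphic VOA with a self-dual form over $\OO_F[1/N]$, and let
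$G$ be any finite subgroup of $\Aut(V)$.

(i) For some number field $F'$, $V$ has a $G$-invariant self-dual form over
$\OO_{F'}[1/N]$.

(ii) Let $W$ be a holomorphic VOA which contains $V^G$ as a conformal subVOA.
For some number field $F'$, $W$ has a self-dual form over
$\OO_{F'}[1/(N|G|)]$.
\end{thm}

No new prime is inverted in (i), not even a divisor of $|G|$. In (ii) the
factor $|G|$ cannot in general be omitted (\ref{sharp}). The group need not be
solvable, and it need not preserve the given form. So the theorem can be
iterated (\ref{iterated}).

The proof has three parts. In Section 3, the valence formula for two-point
functions on a torus shows that a form which is self-dual up to weight $c$,
the central charge, is self-dual in all weights. In Section 4 we replace the
intersection of the translates of a form by their circumcenter in a space of
$p$-adic norms. The fixed point theorem used is that of Bruhat and Tits
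\cite{BT}, which Serre \cite{Se} applied in the same way to finite subgroups
of Lie groups. In Section 5 we treat lattices in twisted modules as fractional
ideals. Their multiplication is associative because Hurwitz curves have good
reduction. Thus (ii) is an analogue of Beckmann's theorem on the bad primes of
a Galois cover of curves \cite{Be}.

\section{Preliminaries}

\begin{nota}
A {\it holomorphic} VOA is a simple, rational, $C_2$-cofinite VOA $V$ of CFT
type over $\CC$ whose only irreducible module is $V$. Its central charge $c$
lies in $8\ZZ$. It has a nondegenerate symmetric invariant form with
$(\vac,\vac)=1$. Put $\vep(v):=(\vac,v)$.

For homogeneous $a$, let $a[m]:=a_{\wt a-1+m}$ be the mode which lowers
weights by $m$. Put $o(a):=a[0]$ and $a^{(k)}:=L(1)^ka/k!$. Invariance
\cite{FHL} says
\begin{equation}\label{inv}
(a[m]u,v)=(-1)^{\wt a}\sum_{k\ge0}(u,a^{(k)}[-m]v).
\end{equation}
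\end{nota}

\begin{nota}
Write a coordinate change $\g(t)=t+s_1t^2+s_2t^3+\cdots$ as
$\exp(\sum_{k>0}c_kt^{k+1}\partial_t)t$, and put
$R(\g):=\exp(\sum_{k>0}c_kL(k))$ and $R(\lambda\g):=\lambda^{L(0)}R(\g)$. Then
$R(\g\circ\g')=R(\g)R(\g')$. Expanding in monomials in the $s_i$ gives
$R(\g)=\sum_\mu s^\mu R_\mu$, where $R_\mu$ lowers weights by $\sum i\mu_i$.
Taking $\g=t/(1-st)$ shows that $L(1)^k/k!$ is an integral combination of the
$R_\mu$.

Huang's formula \cite{H1} is
$$R(\g)Y(a,z)R(\g)^{-1}=Y(R(\g_z)a,\g(z)),\qquad \g_z(t):=\g(z+t)-\g(z).$$
Comparing coefficients gives locally finite sums
\begin{equation}\label{conj}
R(\g)^{\pm1}a[m]R(\g)^{\mp1}=\sum b[m'],
\end{equation}
in which $m'\ge m$ and each $b$ is a $\ZZ[s_1,s_2,\dots]$-multiple of some
$R_\mu a$. The same holds for intertwining operators among modules with
weights in $\frac1d\ZZ$, with $\ZZ[1/d]$ in place of $\ZZ$.
\end{nota}

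\begin{de}\label{order}
Let $A$ be a subring of $\CC$. An {\it $A$-order} in $V$ is a graded
$A$-submodule $\La$ with $\La_0=A\vac$ which is closed under all products
$a_jb$ and all $R_\mu$. By (\ref{inv}), $(\La,\La)\subset A$.

An order is a {\it self-dual form} over $A$ if, for each $n$, the module
$\La_n$ is finitely generated and projective, $\CC\otimes_A\La_n=V_n$, and the
pairing $\La_n\times\La_n\to A$ is perfect.
\end{de}

\begin{rem}\label{lattice}
By (\ref{conj}), a vertex subring generated by primary vectors is closed under
the $R_\mu$. In particular, if $L$ is a positive definite even unimodular
lattice, then $(V_L)_\ZZ$ is a self-dual form over $\ZZ$
\cite[Theorem 3.3 and Proposition 3.6]{DG}.
\end{rem}

\begin{nota}\label{abs}
Call a nonarchimedean absolute value on $\CC$ {\it admissible at $p$} if
$|p|<1$, its value group is $\RR_{>0}$, and it makes $\CC$ spherically
complete. Every $p$-adic absolute value on $\Qb$ extends to an admissible one.
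Indeed, $\Qb_p$ has an algebraically closed, spherically complete extension
with value group $\RR_{>0}$ and the cardinality of $\CC$ \cite{P}.

Until Section 6, and in the appendices, we fix such an absolute value, with
valuation ring $\OO$ and maximal ideal $\mm$. We also fix a prime $\ell\ne p$.
Orders and forms are over $\OO$ unless another ring is named.

A {\it lattice} in a finite dimensional space is the $\OO$-span of a basis. We
use these facts from \cite[Sections 1 and 3]{BE}. Taking unit balls identifies
ultrametric norms with lattices. Any two norms have a common orthogonal basis
$(e_i)$. The norms form a complete CAT(0) space, in which the distance is the
Euclidean distance between the vectors $(\log\|e_i\|)_i$, and the midpoint is
obtained by averaging these vectors.
\end{nota}

\begin{lem}\label{ideal}
Let $\La$ be a self-dual form, and $X\subset V$ a graded $\OO$-submodule
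stable under the modes of $\La$. Then $X=\vep(X)\La$.
\end{lem}
\pf We have $\vep(X)\vac\subset X$, so $\vep(X)\La\subset X$. By (\ref{inv}),
$(\La,X)\subset\vep(X)$. Self-duality gives the reverse inclusion. \eop

\subsection{A coordinate on the torus}

Put $q=e^{2\pi i\tau}$, $x=e^z$ and $\rho(z)=e^z-1$. For $u,v\in V$, set
\begin{align*}
Z(u)&:=\tr_V\,o(u)q^{L(0)-c/24},\\
Z(u,v)&:=\tr_V\,Y(u,1)Y(x^{L(0)}v,x)q^{L(0)-c/24}.
\end{align*}
By Zhu \cite{Z}, the second series converges for $|q|<|x|<1$ to an elliptic
function of $z$ for the lattice $2\pi i(\ZZ+\ZZ\tau)$, with poles only on that
lattice. If $u\in R(\rho)V_m$ and $v\in R(\rho)V_n$, the two functions
transform under $SL_2(\ZZ)$ with weights $m$ and $m+n$, up to a fixed
character of order dividing 3.

The operator $R(\rho)$ has denominators, so we need a coordinate which is both
modular and integral. Let $Q=(\alpha,\zeta)\neq(0,1)$, where
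$\alpha\in\frac1\ell\ZZ\cap[0,1)$ and $\zeta^\ell=1$. The Kronecker function
$$\varphi_Q(z):=\sum_{k\in\alpha+\ZZ}\frac{e^{kz}}{\zeta q^k-1}$$
has simple poles on the lattice and residue 1 at $0$. The two basic periods
multiply it by $e^{2\pi i\alpha}$ and $\zeta^{-1}$. These properties determine
it. Hence $SL_2(\ZZ)$, acting in weight $k$, permutes the coefficients of
$z^{k+1}$ in the series $t_Q:=1/\varphi_Q=z+\cdots$. Expanding the denominators
geometrically shows that
$$t_Q\in(x-1)+(x-1)^2\,\OO[[q^{1/\ell},x-1]].$$

\begin{nota}\label{gQ}
Put $\g_Q:=\rho\circ t_Q^{-1}$. Its coefficients lie in $\OO[[q^{1/\ell}]]$.
For $v\in V_n$, the vector $R(\g_Q)v=R(\rho)R(t_Q^{-1})v$ contributes modular
weight $n$ to a trace function, provided $SL_2(\ZZ)$ is allowed to permute the
$Q$.
\end{nota}

\section{The initial pieces of a self-dual form}

In this section $V$ is holomorphic of central charge $c$.

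\begin{prop}\label{step}
Let $n>c$, and let $\La$ be an order such that $\La_m$ is a self-dual lattice
in $V_m$ for all $m<n$. Let $C\subset V_n$ be the $\OO$-span of the products
$a_jb$ of weight $n$, where $j<0$ and $a,b\in\La$ have weights less than $n$.
Then $\La_n=C$, and this is a self-dual lattice in $V_n$.
\end{prop}

\pf Put $C^*:=\{\chi\in V_n\mid(\chi,C)\subset\OO\}$. Then
$C\subset\La_n\subset C^*$, and $C^{**}=C$ since $C$ is finitely generated. So
it suffices to show that $(\chi',\chi)\in\OO$ for all $\chi,\chi'\in C^*$.

{\it Step 1.} Let $b\in\La$ have weight less than $n$. Then
\begin{equation}\label{star}
b[m]\chi\in\La\qquad\text{for }m\ge\max(\wt b,1).
\end{equation}
Indeed, for $u\in\La_{n-m}$ each $b^{(k)}[-m]u$ lies in $C$. So
$(b[m]\chi,u)\in\OO$ by (\ref{inv}), and $\La_{n-m}$ is self-dual.

{\it Step 2.} If $R_\mu\chi$ has weight $r$ with $0<r<n$, then
$R_\mu\chi\in\La$. To see this, take $u=u[-r]\vac\in\La_r$. By (\ref{inv}),
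$$(u,R(\g)\chi)=\pm\sum_k\vep\bigl(u^{(k)}[r]R(\g)\chi\bigr).$$
By (\ref{conj}), $u^{(k)}[r]R(\g)\chi$ is a $\ZZ[s_1,s_2,\dots]$-combination
of vectors $R(\g)b[m]\chi$ with $b\in\La$ and $\wt b\le r\le m$. These have
coefficients in $\La$, by (\ref{star}). Now use the self-duality of $\La_r$.

{\it Step 3.} If $i+j<n$, the component $V_j\to V_i$ of $Y(\chi,1)$ maps
$\La_j$ into $\La_i$. For $b\in\La_j$ and $b'\in\La_i$, skew symmetry gives
$$(b',Y(\chi,1)b)=(e^{L(1)}b',Y(b,-1)\chi).$$
Only modes $b[m]$ with $m\ge n-i>j$ contribute, so (\ref{star}) applies.

Steps 1--3 hold for $\chi'$ as well.

{\it Step 4.} Put $v=R(\g_Q)\chi$ and $v'=R(\g_Q)\chi'$, and expand
$$F_Q:=Z(\vac)Z(v',v)-Z(v')Z(v)
 =q^{-c/12}\sum_{i,j\in\frac1\ell\ZZ_{\ge0}}c_{ij}\,x^i(q/x)^j .$$
These elliptic functions are permuted by $SL_2(\ZZ)$ in weight $2n$, up to
cube roots of unity. Each is a polynomial in $\wp$ and $\wp'$ whose
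coefficients are modular forms for $\Gamma(3\ell)$, meromorphic at the cusps.

Adding a multiple of $\vac$ to $v$ or $v'$ does not change $F_Q$. So we delete
their weight 0 components. By Step 2, $v-\chi$ and $v'-\chi'$ are then power
series in $q^{1/\ell}$ with coefficients in $\La$. For constant vectors
$u',u$, the coefficient of $q^{-c/24}x^i(q/x)^j$ in $Z(u',u)$ is the trace of
the composite $V_j\to V_i\to V_j$ of components of $Y(u,1)$ and $Y(u',1)$. The
coefficient of $q^{-c/24}x^i(q/x)^i$ in $Z(u)$ is the trace of the component
$V_i\to V_i$. Step 3 therefore gives
$$c_{ij}\in\OO\qquad\text{for }i+j<n.$$

{\it Step 5.} Suppose that $(\chi',\chi)\notin\OO$. By (\ref{inv}), this number
is $\pm\sum_k\vep(\chi'^{(k)}[n]\chi)$. The terms with $0<k<n$ are integral by
Step 2 and (\ref{star}), and those with $k\ge n$ vanish. So
$\vep(\chi'[n]\chi)\notin\OO$.

The series $\sum_ic_{i0}x^i$ is a vacuum two-point function. Its product with
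$(1-x)^{2n}$ is a polynomial whose value at $x=1$ is $\vep(\chi'[n]\chi)$.
Hence, for every $Q$, some $c_{i0}$ is not in $\OO$. Lemma \ref{valence} now
gives $n\le 2n/3+c/3$, contrary to $n>c$. \eop

\begin{de}\label{good}
Let $B$ be a homogeneous basis of $V_1+\cdots+V_c$, and $A\subset\CC$ a ring.
A {\it monomial} is a vector $b^1_{j_1}\cdots b^r_{j_r}\vac$ with $b^i\in B$
and $j_i<0$. Let $\La(B)$ be the $A$-span of the monomials. We call $B$
{\it good over $A$} if

(a) its Gram matrix is invertible over $A$;

(b) the monomials of weight at most $c$, and the $R_\mu b$ for $b\in B$, lie in
the $A$-span of $B\cup\{\vac\}$;

(c) $b_jb'\in\La(B)$ for all $b,b'\in B$ and $j\ge0$.

\noindent These are finitely many conditions.
\end{de}

\begin{prop}\label{finite}
(i) If $B$ is good over $A$, then $\La(B)$ is an $A$-order. If $A=\OO$, it is
a self-dual form.

(ii) If $\La$ is a self-dual form over $\OO$, then every homogeneous basis $B$
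of $\La_1+\cdots+\La_c$ is good, and $\La=\La(B)$.
\end{prop}

\pf (i) Define the degree of a word in arbitrary modes of elements of $B$ to be
the sum of the weights of those elements. A monomial has degree at most its
weight. By the iterate formula, its modes act as integral combinations of
words of the same degree. So, by (c) and the commutator formula,
$[b_i,b'_j]$ acts as an $A$-combination of words of degree less than
$\wt b+\wt b'$.

Move nonnegative modes to the right and use induction on the degree. This
shows that every word sends $\vac$ into $\La(B)$. Hence $\La(B)$ is closed
under products. It is closed under the $R_\mu$ by (b) and (\ref{conj}). The
last claim follows from (a), (b) and (\ref{step}).

(ii) Use (\ref{step}) and induction on the weight. Here a product $a_jb$ of two
monomials, with $j<0$, is rewritten in terms of monomials by the iterate
formula and induction on the length of $a$. \eop

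\section{Making a self-dual form invariant}

\begin{thm}\label{fixed}
If a holomorphic VOA $V$ has a self-dual form over $\OO$, then every finite
group $G\le\Aut(V)$ preserves one.
\end{thm}

\pf Let $\mathcal S$ be the set of self-dual forms. By (\ref{abs}), an element
of $\mathcal S$ is a sequence of norms on the $V_n$ such that $\|\vac\|=1$,
each norm equals its dual norm, and
\begin{equation}\label{ineq}
\|a_jb\|\le\|a\|\,\|b\|,\qquad\|R_\mu a\|\le\|a\|.
\end{equation}

Take two elements of $\mathcal S$, and a common orthogonal basis in each
$V_n$. For norms which are diagonal in these bases, (\ref{ineq}) is equivalent
to inequalities
$$|\lambda|\,\|e''\|\le\|e\|\,\|e'\|,\qquad|\lambda|\,\|e'\|\le\|e\|,$$
where $e,e',e''$ are basis vectors and $\lambda$ is the corresponding structure
constant. These are linear in the logarithms of the norms, so they hold for
the sequence of midpoints. Duality is an isometry of the space of norms, so it
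fixes the midpoint of two self-dual norms. Thus $\mathcal S$ is closed under
midpoints.

By (\ref{finite}), $\mathcal S$ embeds in the product of the spaces of norms
on $V_1,\dots,V_c$. Give it the induced metric. If $\La,\La'\in\mathcal S$ and
$t\in\OO$ satisfy $t\La_m\subset\La'_m$ for $m\le c$, then
$t^n\La_n\subset\La'_n$ for every $n$, since $\La_n$ is spanned by monomials.
So a Cauchy sequence in $\mathcal S$ converges in every weight. The limit again
satisfies the conditions defining $\mathcal S$.

Hence $\mathcal S$ is a nonempty complete CAT(0) space on which $G$ acts by
isometries. The circumcenter of an orbit is a fixed point
\cite[Lemme 3.2.3]{BT}. \eop

\section{Passing from a VOA to its orbifolds}

\begin{thm}\label{orb}
Let $V$ be holomorphic with a self-dual form over $\OO$, and let
$G\le\Aut(V)$ be finite of order prime to $p$. Then every holomorphic conformal
extension $W$ of $V^G$ has a self-dual form over $\OO$.
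\end{thm}

The proof occupies this section. By (\ref{fixed}) we may fix a $G$-invariant
self-dual form $\La$ of $V$.

\subsection{About twisted modules}

We recall the structure of $W$. The VOA $V^G$ is rational and $C_2$-cofinite,
by \cite{CM} for solvable $G$ and by \cite{Ri,M} in general. For $g\in G$ there
is a unique irreducible $g$-twisted module $V(g)$ \cite{DLM}, and $V(g^{-1})$
is its contragredient. The twisted modules form a braided $G$-crossed category.
Induction identifies the $V^G$-modules with its $G$-equivariant objects
\cite[Main Theorem 1]{M}.

The extension $W$ is a commutative algebra in the category of $V^G$-modules
\cite{HKL}. By \cite{DS} and \cite[Corollary 2]{EG} there are finitely many
such holomorphic extensions, and each is an orbifold by a subgroup $H$. This
means that $W\supset V^H$ and that the algebra induced from $W$ over $V^H$ is
$\bigoplus_{h\in H}V(h)$. We replace $G$ by $H$. In terms of vertex operators
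\cite{CKM}, we obtain the following data. The signs $\pm$ depend on
conventions and play no role.

\begin{nota}\label{data}
The group $G$ acts on $\cA:=\bigoplus_{g\in G}V(g)$, with
$hV(g)=V(hgh^{-1})$ and $\cA^G=W$. On $V(g)$, the element $g$ acts as
$e^{\pm2\pi iL(0)}$. So all weights lie in $\frac1{|G|}\ZZ$.

There is a $G$-equivariant $V^G$-intertwining operator $Y$ on $\cA$ whose
components $V(g)\otimes V(h)\to V(gh)\{z\}$ are nonzero. It extends the vertex
operators of $W$ and the action of $V$ on each $V(g)$. It satisfies
\begin{align}
Y(a,z_1)Y(b,z_2)&=Y(Y(a,z_1-z_2)b,z_2)&&(z_1>z_2>z_1-z_2>0),\label{ass}\\
Y(a,z)b&=e^{zL(-1)}Y(gb,e^{\mp\pi i}z)a&&(a\in V(g)).\label{skew}
\end{align}
Matrix coefficients of (\ref{ass}) converge and satisfy differential equations
with regular singular points \cite{H2}. We extend $\vep$ by zero on $V(g)$ for
$g\ne1$.
\end{nota}

\begin{lem}\label{top}
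Let $T$ be the lowest weight space of $V(g)$. The operators $o(v)|_T$, for
$v\in\La^g$, form a bounded subset of ${\rm End}(T)$.
\end{lem}

\pf Fix $Q$ as in (\ref{gQ}). For $v\in\La^g$ of weight $n$, put
$$f_v:=\tr_V\,g^{\pm1}o(R(\g_Q)v)\,q^{L(0)-c/24}.$$
Its coefficients lie in $\OO$. Put $N=\ell^2|G|$. By \cite[Theorem 1.4]{DLM},
$f_v$ has weight $n$ for $\Gamma(N)$, with a character independent of $v$. For
the right choice of sign, its transform under $\tau\mapsto-1/\tau$ is
$$\kappa\,\tr_{V(g)}\,o(R(\g_{Q'})v)\,q^{L(0)-c/24},$$
where $\kappa\ne0$ and $Q'$ are independent of $v$. The character has finite
order $r$, because $f_\vac$ is a combination of characters of $V^G$-modules and
these are invariant under a congruence subgroup \cite{DLN}.

So $f_vf_\vac^{r-1}$ is a modular form for $\Gamma(N)$, meromorphic at the
cusps, and integral at $\infty$. Since $p\nmid N$, it is integral at every cusp
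by the $q$-expansion principle \cite[1.6]{K}. Its first coefficient at the cusp
$0$ gives
$$\kappa^r(\dim T)^{r-1}\,\tr_T\,o(R(\g^0)v)\in\OO,$$
where $\g^0$ is $\g_{Q'}$ at $q=0$. As $R(\g^0)\La^g=\La^g$, the trace is
bounded on $o(\La^g)|_T$.

This set is a ring, because Zhu's product has integer coefficients. It spans
${\rm End}(T)$, because $V(g)$ is irreducible. The trace form is
nondegenerate, so the set is bounded. \eop

\subsection{Fractional ideals}

\begin{nota}
Call $a\in\cA$ {\it homogeneous} if it lies in a weight space of some $V(g)$.
Adapting a notation of \cite{DG}, for sets $X,X'$ of homogeneous vectors, or
the $\OO$-modules they span, let $X\cdot X'$ be the $\OO$-span of all
coefficients of $Y(a,z)b$ with $a\in X$, $b\in X'$.
\end{nota}

\begin{prop}\label{assoc}
For homogeneous $a_1,a_2,a_3$ we have
$a_1\cdot(a_2\cdot a_3)=(a_1\cdot a_2)\cdot a_3$.
\end{prop}

\pf Let $a_i\in V(g_i)$, and fix a weight space $E$ of $V(g_1g_2g_3)$. Let
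$\Phi(x)$ be the component in $E$ of $Y(a_1,1)Y(a_2,x)a_3$. It is a multivalued
function on $\CC\setminus\{0,1\}$. Its coefficients at $x=0$ span
$E\cap a_1\cdot(a_2\cdot a_3)$.

Put $y=(1-x)/x$. By (\ref{ass}), the expansion of $\Phi$ at $x=1$ is
$(1+y)^\beta$ times a series in $y$ whose coefficients span
$E\cap(a_1\cdot a_2)\cdot a_3$. Here $\beta\in\frac1{|G|}\ZZ$, so $(1+y)^\beta$
is a unit of $\OO[[y]]$. It is therefore enough to show that $\Phi$ is a
regular function on a curve to which Lemma \ref{hurwitz} applies.

Let $e_1,e_2,e_3$ be the standard generators of $\FF_\ell[G]^3$. Let $G'$ be
the subgroup of $\FF_\ell[G]^3\rtimes G$ generated by the $g_i':=(e_i,g_i)$.
Its order is prime to $p$, and it acts on $\cA$ through $G$. If $(m,h)$
commutes with $g'_i$, then $(h-1)e_i=(g_i-1)m$. The $i$-th coordinate shows
that $h\in\langle g_i\rangle$. Similarly, if $(m,h)$ commutes with
$g_1'g_2'g_3'$, the first coordinate shows that
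$h\in\langle g_1g_2g_3\rangle$.

By (\ref{ass}) and (\ref{skew}), continuing a product of vertex operators along
a half twist of two adjacent points replaces their vectors $(a,b)$, with
$a\in V(g)$, by $(gb,a)$. Let the labels $g_i'$ undergo the corresponding
Hurwitz move $(g',h')\mapsto(g'h'g'^{-1},g')$, which preserves their product.
A loop of $x$ then replaces each pair $(g_i',a_i)$ by
$(w_ig_i'w_i^{-1},w_ia_i)$, for some $w_i\in G'$.

Suppose the loop fixes $(g_1',g_2',g_3')$ up to simultaneous conjugation by
$w\in G'$. Then $w^{-1}w_i$ centralizes $g_i'$, and $w$ centralizes
$g_1'g_2'g_3'$. So $w^{-1}w_i$ acts on $a_i$, and $w$ acts on $E$, by $|G|$-th
roots of unity. By equivariance of $Y$, the loop multiplies $\Phi$ by a
$|G|$-th root of unity.

Thus $\Phi$ is single valued on a cyclic cover, of degree dividing $|G|$, of a
Hurwitz curve for $G'$. It has moderate growth at the punctures, so it is a
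regular function there. \eop

\begin{nota}
A {\it fractional ideal of degree $g$} is a graded $\OO$-submodule
$M\subset V(g)$ with $\La\cdot M=M=M\cdot\La$. Write $M\approx M'$ if
$\mm M=\mm M'$. By (\ref{assoc}), the classes form a monoid with identity
$\La$. Let $P$ be its group of invertible elements. Since $\mm^2=\mm$, the
class of $M$ has a largest member, namely $\{a\mid\mm a\subset M\}$.
\end{nota}

\begin{lem}\label{ext}
The degree gives a central extension
$$1\longrightarrow\RR_{>0}\longrightarrow P\longrightarrow G\longrightarrow1 .$$
The largest member of each class in $P$ is closed under the $R_\mu$.
\end{lem}

\pf By (\ref{ideal}), the fractional ideals of degree 1 are the $I\La$ for
$\OO$-submodules $I\subset\CC$. If $I$ is $0$ or $\CC$, the class is not
invertible. Otherwise $I\La\approx t\La$, with $|t|=\sup|I|$. So the kernel is
$\RR_{>0}$, and it is central.

Choose a nonzero lowest weight vector $w_g\in V(g)$ and put
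$M_g:=w_g\cdot\La$. By (\ref{skew}) and $e^{zL(-1)}a=Y(a,z)\vac$, we have
$$\La\cdot w_g\subset(w_g\cdot\La)\cdot\La=w_g\cdot\La .$$
So $M_g$ is a fractional ideal, and it spans $V(g)$. Since $w_g$ is primary,
(\ref{conj}) shows that $M_g$ and $\La\cdot w_g$ are closed under the $R_\mu$.
It remains to prove that $M_g$ is invertible, for then every class in $P$
contains some $tM_g$.

Put $w=w_g$ and $w'=w_{g^{-1}}$. They have the same weight $h$. The module
$X:=w'\cdot\La\cdot w\subset V$ is stable under the modes of $\La$, so
$X=\vep(X)\La$. Hence $M_{g^{-1}}\cdot M_g=X\cdot\La=X$, and this is nonzero by
(\ref{data}). We claim that $\vep(X)$ is bounded.

Put $\lambda(a):=\vep(Y(w',1)a)$. If $a\in V(g)$ has weight $h+k$, then
$\vep\circ L(1)=0$ and $[L(1),Y(w',z)]=(z^2\partial_z+2hz)Y(w',z)$ give
$k\lambda(a)=\lambda(L(1)a)$. So $\lambda(a)=\lambda(a^{(k)})$ if $k$ is an
integer, and $\lambda(a)=0$ otherwise. If $a\in\La\cdot w$, then $a^{(k)}$ lies
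in the lowest weight space of $\La\cdot w$. That space is $o(\La^g)w$, because
$\La$ is the sum of its $g$-eigenlattices. The claim now follows from
(\ref{top}).

Thus $M_{g^{-1}}\cdot M_g\approx t\La$ for some $t\ne0$. The same holds in the
other order, so $M_g$ is invertible. \eop

\noindent{\bf Proof of Theorem \ref{orb}.}
The group $\RR_{>0}$ is uniquely divisible, so the extension (\ref{ext}) has a
unique splitting. Let $\La(g)$ be the largest member of the class it assigns to
$g$. Then
$$\La(1)=\La,\qquad\La(g)\cdot\La(h)\subset\La(gh),\qquad
\mm\La\subset\La(g)\cdot\La(g^{-1}).$$
Uniqueness of the splitting gives $h\La(g)=\La(hgh^{-1})$. Hence
$$\Gamma:=\Bigl(\bigoplus_{g\in G}\La(g)\Bigr)^G$$
is an order in $W$. Averaging over $G$ maps each $\La(g)$ into $\Gamma$, so
$\Gamma$ spans $W$.

Let $a=\sum_ga_g\in W_n$, with $a_g\in V(g)$, satisfy $(\Gamma,a)\subset\OO$.
By (\ref{inv}), $\vep(b_ja)\in\OO$ for all $b\in\Gamma$ and all $j$. As $a$ and
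$\vep$ are $G$-invariant, averaging gives the same for $b\in\La(g^{-1})$. So
$\vep(\La(g^{-1})\cdot a_g)\subset\OO$, and $\La(g^{-1})\cdot a_g\subset\La$ by
(\ref{ideal}). Therefore
$$\mm a_g\subset\La(g)\cdot\La(g^{-1})\cdot a_g\subset\La(g).$$
Thus $a_g\in\La(g)$ for all $g$, and $a\in\Gamma$.

So $\Gamma_n$ equals its dual. In particular it is the unit ball of the norm
$a\mapsto\sup|(\Gamma_n,a)|$, and so it is a lattice. \eop

\section{Forms over number rings}

\begin{de}
A prime $p$ is {\it good} for a holomorphic VOA $V$ if $V$ has a self-dual form
over the valuation ring of every absolute value admissible at $p$. Otherwise it
is {\it bad}. A {\it $\Qb$-form} is a subVOA $V_{\Qb}$ over $\Qb$ with
$\CC\otimes V_{\Qb}=V$.
\end{de}

If $V$ has a $\Qb$-form, then $\Aut(V)$ is a linear algebraic group \cite{DG2}
defined over $\Qb$. A finite subgroup $G$ of such a group is conjugate to a
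group of $\Qb$-points. So $V$ has a $G$-stable $\Qb$-form.

\begin{prop}\label{global}
Suppose that $V$ has a $\Qb$-form stable under the finite group $G$, and that
all primes not dividing $N$ are good.

(i) $V$ has a $G$-invariant self-dual form over $\OO_F[1/N]$, for some number
field $F$.

(ii) Suppose in addition that $\theta$ is an antilinear involutive automorphism
which commutes with $G$, preserves the $\Qb$-form, and satisfies
$(\theta v,v)>0$ for $v\ne0$. Then $F$ may be taken inside $\RR$, and the form
positive definite.
\end{prop}

\pf (i) Add to (\ref{good}) the condition that the $A$-span of $B$ be
$G$-stable. Let $\nu$ be a finite place of $\Qb$ not dividing $N$, and extend
it as in (\ref{abs}). By (\ref{fixed}) and (\ref{finite}) there is a good basis
over $\OO$. Its existence is a first order statement about the valued field
$\CC$, with parameters in $\Qb$. The theory of nontrivially valued
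algebraically closed fields is model complete \cite{Ro}. So there is a basis
$B_\nu\subset V_{\Qb}$ which is good over the valuation ring of $\nu$.

Only finitely many algebraic numbers occur in the conditions for $B_\nu$. So
$B_\nu$ is good at all places near $\nu$, and at all places above almost every
prime. The places above a finite set of primes form a compact space. Hence
there are bases $B_1,\dots,B_r$ and a number field $F$, containing their
transition matrices, with the following property. For each maximal ideal
$\mathfrak p$ of $A:=\OO_F[1/N]$, some $B_{i(\mathfrak p)}$ is good over
$A_{\mathfrak p}$, and $i(\mathfrak p)=1$ for almost all $\mathfrak p$.

Let $L$ be the graded $A$-lattice whose localization at each $\mathfrak p$ is
spanned by $B_{i(\mathfrak p)}$. Let $\La$ be the span of the monomials in
homogeneous elements of $L$. Then $\La_{\mathfrak p}=\La(B_{i(\mathfrak p)})$,
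so $\La$ is a $G$-invariant $A$-order by (\ref{finite}). The space $F\La_n$
spans $V_n$ and the bilinear form is $F$-valued on it, so it is an $F$-form of
$V_n$. Finally, $\La_n$ is self-dual at $\mathfrak p$, because by
(\ref{finite}) it becomes so over a ring $\OO$ with
$\OO\cap F=A_{\mathfrak p}$.

(ii) Let $S$ be a finite set of rational primes outside which
$i(\mathfrak p)=1$ and the bases $B_1$ and $\theta B_1$ have the same local
span. Enlarge $F$ so that it is stable under complex conjugation and contains
the transition matrix of these bases, $\sqrt{-1}$, $\sqrt{-3}$, and an
imaginary quadratic field in which all primes of $S$ split. Then
$\mathfrak p\ne\bar{\mathfrak p}$ above $S$. Keep $L_{\mathfrak p}$ for one
prime in each such pair, and use $\theta L_{\mathfrak p}$ for the other. Now
$\La$ is $\theta$-stable.

The different of $F$ over $F\cap\RR$ divides both $2\sqrt{-1}$ and $\sqrt{-3}$,
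so it is trivial. By Galois descent, $\La^\theta$ is a self-dual form over
$A\cap\RR$. It is positive definite. \eop

\noindent{\bf Proof of Theorem \ref{main}.}
Extension of scalars shows that $V$ has a $\Qb$-form and that all primes not
dividing $N$ are good. So (i) follows from (\ref{global}). By (\ref{orb}), all
primes not dividing $N|G|$ are good for $W$. For (ii) it remains to give $W$ a
$\Qb$-form.

The VOA $U=V^G$ has a $\Qb$-form. So do its irreducible modules, by Zhu's
correspondence, and so do the spaces of intertwining operators among them.
Consider the VOA structures on the $U$-module $W$ which extend the action of
$U$ and have a nondegenerate invariant form. They form a locally closed
subvariety, defined over $\Qb$, of a finite dimensional space of intertwining
operators. All of them are holomorphic, since they have the same categorical
dimension over $U$ as $W$.

There are finitely many holomorphic extensions of $U$. So the group of
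$U$-module automorphisms of $W$ fixing $U$, which is defined over $\Qb$, has
finitely many orbits on this variety. An open orbit contains a $\Qb$-point and
is therefore defined over $\Qb$. Remove it and repeat. We find that every orbit
contains a $\Qb$-point. \eop

\subsection{Applications}

\begin{coro}\label{iterated}
Let $L$ be a positive definite even unimodular lattice. Put $V^0=V_L$. For
$1\le i\le r$, let $G_i$ be any finite subgroup of $\Aut(V^{i-1})$ and let
$V^i$ be a holomorphic conformal extension of $(V^{i-1})^{G_i}$. Then every
finite subgroup of $\Aut(V^r)$ preserves a self-dual form over
$\OO_F[1/(|G_1|\cdots|G_r|)]$, for some number field $F$.
\end{coro}
\pf Use (\ref{lattice}) and (\ref{main}). \eop

The case $r=0$ gives invariant self-dual forms over $\OO_F$ for all finite
subgroups of $\Aut(V_L)$, including those which normalize no maximal torus.
Such groups are discussed in \cite[Section 6.2]{DG}.

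\begin{coro}
Suppose that $V$ arises as in (\ref{iterated}) in two ways, and that the two
products of group orders are coprime. Then every finite subgroup of $\Aut(V)$
preserves a self-dual form over the full ring of integers of some number
field.
\end{coro}
\pf Every prime is good. Apply (\ref{global}) with $N=1$. \eop

The idea of comparing orbifold constructions of coprime orders is Carnahan's.
For instance, $V^\natural$ is an orbifold of the Leech lattice VOA by groups of
orders 2 and 3 \cite{FLM,CLS}. So we recover his theorem over $\OO_F$ in place
of $\ZZ$, using nothing about the Monster except that it is finite.

\begin{ex}\label{sharp}
Let $p\ge7$, and let $g$ permute the factors of $V_{E_8}^{\otimes p}$
cyclically. The twisted modules for the nontrivial powers of $g$ have lowest
weight $(p^2-1)/3p$. This lies in $\frac1p\ZZ$, so the orbifold $W$ exists
\cite{EMS}. It exceeds 1, so $W_1$ is the Lie algebra $E_8$ at level $p$.

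For dual bases $(a^i)$, $(b^i)$ of $W_1$, the operator $\sum_ia^i_0b^i_0$ acts
on $W_1$ as $\pm60/p$. It would preserve the weight 1 lattice of any self-dual
form. So $p$ is bad for $W$, and by (\ref{orb}) it is the only bad prime. In
particular, every chain of orbifolds from a lattice VOA to $W$ involves a group
of order divisible by $p$.
\end{ex}

\section{Final Remarks}

\subsection{About the field of scalars}

Our proofs give no bound on the number field $F'$ in (\ref{main}), and in
general they do not produce forms over $\ZZ$. It would help to know whether the
space $\mathcal S$ in the proof of (\ref{fixed}) is a single point when
$V_1=0$. We have not proved this.

\subsection{About primes dividing the group order}

A prime dividing $|G|$ may be good for the orbifold, as for $V^\natural$, or
bad, as in (\ref{sharp}). We do not have a criterion in terms of $V$ and $G$.
For a given orbifold of central charge $c$, Proposition \ref{finite} reduces
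the question to finitely many conditions in weights less than $2c$.

\appendix

\section{Appendix: about elliptic functions}

\begin{lem}\label{valence}
Consider a finite nonempty family of polynomials $F(z,\tau)$ in $\wp$ and
$\wp'$, whose coefficients are modular forms for a congruence subgroup,
meromorphic at the cusps. Assume that $SL_2(\ZZ)$, acting in weight $k$,
permutes the family up to cube roots of unity. Assume also that each $F$ has an
expansion
$$F=q^{-e}\sum_{i,j\in\frac1\ell\ZZ_{\ge0}}c_{ij}\,x^i(q/x)^j
\qquad(|q|<|x|<1)$$
in which $c_{ij}\in\OO$ for $i+j<n$, but not all $c_{ij}$ lie in $\OO$. Then
$n\le k/3+4e$.
\end{lem}

\pf The Fourier coefficients of a congruence modular form lie in a finitely
generated subgroup of $\CC$. The same is then true of the $c_{ij}$. So we may
divide each $F$ by a coefficient of largest absolute value. Its reduction
$\bar F$ modulo $\mm$ is then nonzero, and is supported on $i+j\ge n$.

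Let $N$ be a large prime. Evaluate $F$ at $z=2\pi i(a\tau+b)$, where
$a,b\in\frac1N\ZZ\cap[0,1)$ are not both zero. We claim that the resulting
$q$-series is integral, with nonzero reduction of order at least
$n\min(a,1-a)-e$.

If $a>0$, the term $x^i(q/x)^j$ becomes a root of unity times
$q^{ai+(1-a)j}$. This gives integrality and the bound. The Newton polygon of
$\bar F$ has finitely many edges. So for large $N$ the function $ai+(1-a)j$ has
a unique minimum on the support of $\bar F$, and the reduction is nonzero.

If $a=0$, write $F$ as a series in $q$. Its coefficients lie in
$\OO[x^{\pm1},(1-x)^{-1}]$, and $1-e^{2\pi ib}$ is a unit. The first nonzero
coefficient of $\bar F$ has finitely many zeros, and for large $N$ none is a
primitive $N$-th root of unity. This proves the claim.

Let $\Pi$ be the cube of the product of all these series, and let $M$ be the
number of series. Then $\Pi$ is a modular form of weight $3kM$ for
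$SL_2(\ZZ)$, meromorphic at the cusp, with nonzero reduction. By Sturm's bound
\cite{St}, applied after multiplying by a power of $\Delta$, the reduction has
order at most $3kM/12$. The average of $\min(a,1-a)$ over the $N^2-1$ points is
exactly $1/4$. So the order is at least $3M(n/4-e)$. \eop

\section{Appendix: about Hurwitz curves}

Let $G'$ be a finite group. The fundamental group of $\CC\setminus\{0,1\}$ acts
by Hurwitz moves on the generating quadruples of nontrivial elements of $G'$
with product 1, taken up to simultaneous conjugation. A {\it Hurwitz curve} for
$G'$ is the connected cover of $\CC\setminus\{0,1\}$ defined by one orbit.

\begin{lem}\label{hurwitz}
Let $|G'|$ be prime to $p$. Let $X$ be a connected unramified Galois cover, of
degree prime to $p$, of a Hurwitz curve for $G'$. Let $\Phi$ be a regular
function on $X$ with values in a finite dimensional vector space. Expand $\Phi$
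in fractional powers of $x$ at a point above $0$, and in fractional powers of
$y=(1-x)/x$ at a point above $1$. Then the coefficients of the two expansions
have the same $\OO$-span.
\end{lem}

\pf The Hurwitz scheme is finite and \'etale over the configuration space over
$\ZZ[1/|G'|]$ \cite[Section 4]{RW}. So the Hurwitz curve extends to a finite
\'etale cover of $\PP^1_S\setminus\{0,1,\infty\}$, for a strictly henselian
discrete valuation ring $S$ dominated by $\OO$. By Abhyankar's lemma, the
normalization of $\PP^1_S$ in such a cover is smooth over $S$, and is a Kummer
cover along the three boundary sections (\cite[Theorem 3.3]{Fu},
\cite[XIII]{SGA}). In particular, its special fibre is connected if its
geometric generic fibre is.

By Grothendieck's specialization theorem \cite[XIII.2]{SGA}, Galois covers of
degree prime to $p$ extend as well, after enlarging $S$. Thus $X$ has a smooth
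affine model $\mathcal X$ with irreducible special fibre. The two expansions
map the ring $S[\mathcal X]$ into $S((x^{1/d}))$ and $S((y^{1/d}))$, for some
$d$. Both maps are injective on the special fibre.

Write $\Phi=\sum_{i=1}^rv_if_i$, where the $v_i$ are vectors and the
$f_i\in S[\mathcal X]$ have linearly independent reductions. In either
expansion, the coefficient vectors of $(f_1,\dots,f_r)$ span $(\OO/\mm)^r$, and
hence span $\OO^r$. So in both cases the coefficients of $\Phi$ span
$\sum_i\OO v_i$. \eop

\end{document}
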